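\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\ab}{\bar\alpha}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\sn}{\mathsf{s}}

\begin{document}

\begin{center}
{\Large\bf Diffraction in Two-Photon Collisions\\[2mm] from Perturbative QCD}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Inclusive diffraction in two-photon collisions has been estimated with Regge
factorization and event generators. In this letter we calculate it in closed
form in lowest-order QCD, integrated over all momentum transfers, for any
photon virtualities, polarizations and quark masses. The height of the rapidity
gap plateau, divided by the total cross section, is
$3\zeta(3)N_c\alpha_s^3/\pi$. We prove that the photon wave functions change
this number by at most $-3\%$ or $+6\%$, and that the plateau is the same for
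the dissociation of either photon. The photon flux therefore drops out of the
measurement to this accuracy.
\end{abstract}

\section{Introduction}

Two-photon collisions are a rare case of a strong interaction in which the
sizes of both colliding objects can be chosen. If both are small, the total
cross section can be calculated in perturbative QCD \cite{tot}. It is natural
to ask the same of its diffractive part.

De Roeck, Engel and Rostovtsev \cite{DER}, following \cite{ER}, showed that
diffraction appears at an $e^+e^-$ collider as a plateau in the distribution of
$\eta_{\max}$, the pseudorapidity of the most forward particle in the central
detector. They took the plateau from an event generator. Their cross section
of 20--35 nb follows from Regge factorization with an assumed ratio of slopes.
It is limited to weakly virtual photons, and they had no estimate for events
with tagged leptons.

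Perturbative work on rapidity gaps in two-photon collisions has dealt with
large momentum transfer \cite{GPS} and with meson pairs \cite{GM}. The
impact parameter integral for two-gluon exchange between a $q\bar q$ pair and
a pointlike quark was done in \cite{BHM}. High-mass diffraction was formulated
in terms of colour dipoles in \cite{NZ,MP,KL}. Its forward limit on a proton,
including the weak dependence of the triple-pomeron coupling on the virtuality,
was studied in \cite{GNZ,BLW}. For two dipoles, high-energy asymptotic forms are
available \cite{MP,BNP,CGL}. We know of no closed expression for the
cross section integrated over momentum transfer.

In the present work we derive such an expression, both for low-mass diffraction
and for the plateau. It needs no slope, no hadronic data and no infrared
cutoff. We then prove that the plateau is an almost universal fraction of the
total cross section. We work in the high-energy limit at fixed coupling, and
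call an event diffractive if it consists of two colour singlet systems.
The results are QCD predictions when each photon has a hard scale, either its
virtuality or a heavy quark mass. They do not replace the estimate of
\cite{DER} for real photons fluctuating into light quarks.

\section{Cross section calculation}

Each photon fluctuates into a $q\bar q$ dipole of size $r$. With
$\epsilon^2=z(1-z)Q^2+m_f^2$, the transverse and longitudinal wave functions
are \cite{NZ}
\[
\begin{aligned}
|\psi_T|^2&=\frac{\alpha N_c}{2\pi^2}\sum_f e_f^2
\left[(z^2+(1-z)^2)\,\epsilon^2K_1^2(\epsilon r)+m_f^2K_0^2(\epsilon r)\right],\\
|\psi_L|^2&=\frac{\alpha N_c}{2\pi^2}\sum_f e_f^2\;4Q^2z^2(1-z)^2K_0^2(\epsilon r).
\end{aligned}
\]
We need only their moments $M(\gamma)=\int d^2r\,dz\,|\psi|^2r^{2\gamma}$,
\begin{equation}
\begin{aligned}
M_T&=B\sum_fe_f^2\int_0^1\frac{dz}{\epsilon^{2\gamma}}
\left[(z^2+(1-z)^2)\frac{1+\gamma}{\gamma}+\frac{m_f^2}{\epsilon^2}\right],\\
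M_L&=B\sum_fe_f^2\int_0^1\frac{dz}{\epsilon^{2\gamma}}\,
\frac{4Q^2z^2(1-z)^2}{\epsilon^2},\qquad
B=\frac{\alpha N_c}{2\pi}\,\frac{4^\gamma\,\Gamma(1+\gamma)^4}{\Gamma(2+2\gamma)} .
\end{aligned}
\label{mom}
\end{equation}
They are finite on the line ${\rm Re}\,\gamma=1/2$ if $Q^2>0$ or $m_f>0$.

Let $\sigma_{\rm low}$ be the cross section for
$\gamma\gamma\to(q\bar q)+(q\bar q)$. Let $d\sigma/d\Delta$ be that for
$\gamma\gamma\to(q\bar qg)+(q\bar q)$, where brackets denote colour singlets and
$\Delta$ is the rapidity gap between the gluon and the second pair. The gluon
is taken to be far in rapidity from both pairs. Our result is
\begin{equation}
\begin{pmatrix}\sigma_{\rm tot}\\ \sigma_{\rm low}\\ d\sigma/d\Delta\end{pmatrix}
=8\pi c\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{d\gamma}{2\pi i}\,
\frac{M_1(1-\gamma)\,M_2(\gamma)}{\gamma^2(1-\gamma)^2}
\begin{pmatrix}1\\ 12\,c\,R_4(\gamma)\\ \frac13\ab\alpha_s^2\,R_5(\gamma)\end{pmatrix},
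\label{main}
\end{equation}
where $c=\alpha_s^2C_F/(4N_c)$, $\ab=\alpha_sN_c/\pi$, and
\begin{equation}
R_4=\chi^2-\varphi,\qquad
R_5=4\zeta_3+3\chi\varphi-\chi^3-\chi'' .
\label{R}
\end{equation}
Here $\zeta_n=\zeta(n)$, $\chi=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$ is the BFKL
eigenvalue, and
\[
\varphi(\gamma)=\beta(\gamma)+\beta(1-\gamma),\qquad
\beta(h)=\sum_{k=0}^\infty\frac{(-1)^k}{(h+k)^2}.
\]
The first row of (\ref{main}) is the known total cross section \cite{tot}.
The other two rows are new. From the third we shall show that, for any
non-negative distributions of dipole sizes,
\begin{equation}
\frac{1}{\sigma_{\rm tot}}\frac{d\sigma}{d\Delta}
=3\zeta_3\,\frac{N_c\alpha_s^3}{\pi}\,(1+\delta),
\qquad -0.03<\delta<0.06 .
\label{univ}
\end{equation}

To derive (\ref{main}), write the transverse positions of the two dipoles as
complex numbers $x_0,x_1$ and $y_0,y_1$. The two-gluon exchange amplitude is
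(see e.g.\ \cite{BB})
\[
T_{01}=cL^2,\qquad L=\ln|w|^2,\qquad
w=\frac{(x_0-y_0)(x_1-y_1)}{(x_0-y_1)(x_1-y_0)} .
\]
At fixed dipole sizes, $\sigma_{\rm tot}=2\int d^2b\,T_{01}$ and
$\sigma_{\rm low}=\int d^2b\,T_{01}^2$. The first dipole emits a gluon at $x_2$
with probability $(\alpha_sC_F/\pi^2)K\,d^2x_2\,d\Delta$, where
$K=|x_{01}|^2/(|x_{02}|^2|x_{21}|^2)$. This is multiplied by the squared
difference of the $q\bar qg$ and $q\bar q$ amplitudes \cite{NZ,Kov}. For
two-gluon exchange the difference is $(N_c/2C_F)(T_{02}+T_{21}-T_{01})$.

Put $f_i=\ln|(x_i-y_0)/(x_i-y_1)|^2$, so that $T_{ij}=c(f_i-f_j)^2$. Then
$T_{02}+T_{21}-T_{01}=2c(f_2-f_0)(f_2-f_1)$ and
\begin{equation}
\frac{d\sigma}{d\Delta}=\frac{\alpha_sN_c^2c^2}{\pi^2C_F}\int d^2b\,F,\qquad
F=\int d^2x_2\,K\,(f_2-f_0)^2(f_2-f_1)^2 .
\label{Fdef}
\end{equation}
The measure $K\,d^2x_2$ is conformally invariant. Mapping $y_0,y_1,x_1,x_0$ to
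$0,\infty,1,w$ gives
\begin{equation}
F=\int d^2u\left|\frac1{u-1}-\frac1{u-w}\right|^2 l^2(l-L)^2,\qquad l=\ln|u|^2 .
\label{Fu}
\end{equation}
For $|w|<1$, the azimuthal average of $|u|^2$ times the first factor is
\[
\sum_{n\ge1}|1-w^n|^2e^{-nl}\quad(l>0),\qquad
1+\sum_{n\ge1}\left(e^{nl}+e^{n(L-l)}\right)\quad(L<l<0).
\]
The region $l<L$ follows from the symmetry $l\to L-l$. Define
\[
p_n(L)=\int_0^\infty dl\,l^2(l-L)^2e^{-nl}=\frac{24}{n^5}-\frac{12L}{n^4}+\frac{2L^2}{n^3}.
\]
The integral over $l$ gives
$F/\pi=-L^5/30+2\sum_n[p_n(L)+p_n(-L)-(w^n+\bar w^n)p_n(L)]$, that is,
\begin{equation}
\frac F\pi=-\frac{L^5}{30}+8\zeta_3L^2+96\zeta_5
-\left[48\Li_5(w)-24L\,\Li_4(w)+4L^2\Li_3(w)+{\rm c.c.}\right].
\label{Fexp}
\end{equation}
By the inversion relations for $\Li_n$, this expression is invariant under
$w\to1/w$. So is (\ref{Fdef}), and (\ref{Fexp}) therefore holds for all $w$.

It remains to integrate $G=L^2$, $L^4$ and $F$ over the impact parameter. Set
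$y_0=0$, $y_1=1$ and define
$\Lambda_G(\gamma)=\int d^2x_0\,d^2x_1\,|x_{01}|^{2\gamma-4}G$.
By scale invariance and Mellin inversion, the average over dipole orientations is
\begin{equation}
\left\langle\int d^2b\,G\right\rangle
=\frac1\pi\int\frac{d\gamma}{2\pi i}\,\Lambda_G(\gamma)\,r_1^{2-2\gamma}r_2^{2\gamma}.
\label{mellin}
\end{equation}
The four-dimensional integral $\Lambda_G$ factorizes into one-dimensional ones:
\begin{equation}
\gamma^2(1-\gamma)^2\Lambda_G=E_\gamma\bar E_{1-\gamma}[\DD G],\qquad
E_h[g]=h(h-1)\int_1^\infty\! dx\,\QQ_{h-1}(x)\,g\!\left(\frac{x-1}{x+1}\right).
\label{inv}
\end{equation}
Here $\QQ_\nu$ is the Legendre function of the second kind, and $E_h$ is continued
analytically from ${\rm Re}\,h>1$. The variables $w$ and $\bar w$ are treated as
independent, with $E$ acting on $w$ and $\bar E$ on $\bar w$. The double
discontinuity $\DD G=G(L)-\frac12G(L+2\pi i)-\frac12G(L-2\pi i)$ is taken at fixed
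polylogarithms.

Equation (\ref{inv}) is the two-dimensional form of Caron-Huot's inversion
formula \cite{CH}. That formula is guaranteed only for sufficiently large
conformal spin, and we need spin zero. A direct proof for our three functions
is given in the Appendix.

The double discontinuities are
\begin{equation}
\begin{gathered}
\DD L^2=4\pi^2,\qquad \DD L^4=24\pi^2(L^2-4\zeta_2),\\
\DD F=\frac{4\pi^3}{3}\left[24\zeta_3+12\zeta_2L-L^3-12\Li_3(w)-12\Li_3(\bar w)\right].
\end{gathered}
\label{dd}
\end{equation}
With $t=\ln w$ and $S=\psi(h)-\psi(1)$, the integrals required are (see the Appendix)
\begin{equation}
\begin{gathered}
E_h[1]=1,\qquad E_h[t]=-2S,\qquad E_h[t^2]=4S^2+2\zeta_2-4\beta(h),\\
E_h[t^3+12\Li_3]=-8S^3-12\zeta_2S+24S\beta(h)-8\psi''(h)-4\zeta_3 .
\end{gathered}
\label{E}
\end{equation}
Since $L=t+\bar t$ and $S(\gamma)+S(1-\gamma)=-\chi$, the operator
$E_\gamma\bar E_{1-\gamma}$ maps
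\[
\begin{gathered}
L\to2\chi,\qquad L^2\to4\chi^2+4\zeta_2-4\varphi,\\
L^3+12\Li_3(w)+12\Li_3(\bar w)\to8\chi^3+24\zeta_2\chi-24\chi\varphi+8\chi''-8\zeta_3 .
\end{gathered}
\]
Inserting this into (\ref{dd}) gives
\begin{equation}
\Lambda_{L^2}=\frac{4\pi^2}{\gamma^2(1-\gamma)^2},\qquad
\Lambda_{L^4}=24R_4\,\Lambda_{L^2},\qquad
\Lambda_F=\frac{8\pi}{3}R_5\,\Lambda_{L^2}.
\label{Lam}
\end{equation}
Together with (\ref{Fdef}) and (\ref{mellin}), this proves (\ref{main}).

The limit of one small dipole provides independent checks. At small $\gamma$,
$\chi=1/\gamma+2\zeta_3\gamma^2+O(\gamma^4)$ and
$\varphi=1/\gamma^2+3\zeta_3\gamma+O(\gamma^3)$. The poles in (\ref{R}) cancel, leaving
\begin{equation}
R_4=\zeta_3\gamma+O(\gamma^2),\qquad R_5=9\zeta_3+O(\gamma^2).
\label{zero}
\end{equation}
Both coefficients also follow from the elementary integral
$\int d^2u\,\ln^4|u|^2/|u-1|^4=48\pi\zeta_3$. It gives
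$\int d^2b\,L^4\to96\pi\zeta_3r_1^2$, twice the value for a pointlike target.
In (\ref{Fu}) it gives $F\to48\pi\zeta_3|1-w|^2$ as $w\to1$, while $L^2$ averages to
$2|1-w|^2$. These limits agree with (\ref{Lam}) and (\ref{zero}).

We now prove (\ref{univ}). At fixed dipole sizes, write the left-hand side as
$\frac13\ab\alpha_s^2\rho$. By the symmetry $\gamma\to1-\gamma$ we may take
$\tau=r_1^2/r_2^2=e^{-\ell}\le1$ and close the contour in (\ref{mellin}) to the left.
Near $\gamma=-k+x$, with $k\ge1$,
\[
\chi=\frac1x-2H_k-2H_k^{(2)}x+O(x^2),\qquad
\varphi=(-1)^k\left(\frac1{x^2}+2A_k\right)+O(x),
\]
where $H_k$, $H_k^{(2)}$ and $A_k$ are the sums of $1/j$, $1/j^2$ and $(-1)^j/j^2$
over $1\le j\le k$. Collecting the residues and using (\ref{zero}), one finds
\begin{equation}
\rho=9\zeta_3+\frac1{2+\ell}\sum_{k\ge1}g_k\,d_k\,\tau^k,\qquad g_k=\frac1{k^2(k+1)^2},
\label{rho}
\end{equation}
\[
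d_k=\begin{cases}
6A_k-12H_k^2,&k\text{ even},\\[1mm]
12H_k^{(2)}-6A_k-6v_k-3(\ell+2u_k-2H_k)^2,&k\text{ odd},
\end{cases}
\]
with $u_k=1/k+1/(k+1)$ and $v_k=1/k^2+1/(k+1)^2$. The first two coefficients are
$d_1=15/2-3\ell(2+\ell)$ and $d_2=-63/2$. Hence
\begin{equation}
\rho-9\zeta_3=-\frac34\tau\ell+\frac{\frac{15}8\tau-\frac78\tau^2+Z}{2+\ell},\qquad
Z=\sum_{k\ge3}g_kd_k\tau^k .
\label{Z}
\end{equation}
To bound $Z$ we use $-1\le A_k<0$ and
\[
\sum_{k\ge3}g_k=\frac{\pi^2}3-\frac{59}{18}<0.0121,\qquad
\sum_{k\ge3}kg_k=\frac{61}{36}-\frac{\pi^2}6<0.0496 .
\]

For the upper bound, $d_k<0$ for even $k$ and $d_k<12\zeta_2+6<26$ for odd $k$.
So $Z<26\,(0.0121-g_4)<1/4$. Since $\frac{15}8\tau-\frac78\tau^2\le1$, we obtain
$\rho-9\zeta_3<5/8$.

For the lower bound, $0\le u_k\le H_k$ for $k\ge3$, which gives
$d_k\ge-6-12H_k^2-3\ell^2$. Also $H_k^2\le5k/4$, because this holds at $k=3$ and the
later increments are below $2H_k/k<5/4$. With $\tau\ell^2\le4/e^2$ it follows that
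$Z\ge-(0.073+0.744+0.020)\tau^2\ge-\tau^2$. The fraction in (\ref{Z}) is then
non-negative, and $\rho-9\zeta_3\ge-3/(4e)$.

As $9\zeta_3\simeq10.82$, the bound (\ref{univ}) holds for every pair of dipole
sizes. Averaging numerator and denominator with the same non-negative weight
preserves it, which completes the proof.

Two kinds of energy logarithms can be added without further integration. Let
$Y$ be the total rapidity interval. First, at large $N_c$, further gluons in the
dissociating system turn the photon into a set of dipoles with a positive
density, and one of these emits the gluon bordering the gap \cite{MP,KL}. This
multiplies the third row of (\ref{main}) by $e^{\ab\chi(Y-\Delta)}$. The same density
determines the total cross section at rapidity $Y-\Delta$. To all orders in
$\ab(Y-\Delta)$ and lowest order in $\ab\Delta$, therefore,
\begin{equation}
\frac{d\sigma}{d\Delta}=3\zeta_3\,\ab\alpha_s^2\,(1+\delta)\,\sigma_{\rm tot}(Y-\Delta),
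\label{resum}
\end{equation}
with the same limits on $\delta$.

Second, let $\mathcal KG=\int d^2x_2\,K(G_{02}+G_{21}-G_{01})$, so that
$\partial_YT=(\ab/2\pi)\mathcal KT$ and $\Lambda_{\mathcal KG}=2\pi\chi\Lambda_G$ \cite{MP}.
Expanding the integrand of (\ref{Fdef}) shows that
$F=\frac12\mathcal KL^4-L^2\mathcal KL^2$. The first BFKL correction to
$\sigma_{\rm low}$ is thus obtained by the replacement
$R_4\to R_4+\ab Y(\chi R_4-R_5/9)$ in (\ref{main}).

As an example, take two transverse photons of equal virtuality, massless quarks
and $N_c=3$. With $\gamma=\frac12+i\nu$, Eqs.~(\ref{mom}) and (\ref{main}) give
\[
\sigma_{\rm tot}=\frac{\pi^2\alpha^2\alpha_s^2(\sum_fe_f^2)^2}{16\,Q^2}
\int_{-\infty}^\infty d\nu\,\omega(\nu),\qquad
\omega=\frac{(9/4+\nu^2)^2\sinh^2\pi\nu}{\nu^2(1+\nu^2)^2\cosh^4\pi\nu}.
\]
The integrands are even in $\nu$ and fall quickly:
\begin{center}
\begin{tabular}{c|ccccc}
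$\nu$&0&1/4&1/2&3/4&1\\ \hline
$\omega$&49.96&18.58&2.14&0.20&0.02\\
$R_4$&0.360&0.463&0.791&1.37&2.18
\end{tabular}
\end{center}
The trapezoidal rule on these values gives $\int\omega\,d\nu\approx23$ and
$\sigma_{\rm low}\approx0.57\,\alpha_s^2\,\sigma_{\rm tot}$. For four flavours,
$\alpha_s=0.2$ and $Q^2=50$ GeV$^2$, a typical value for tagged events in \cite{DER},
\[
\sigma_{\rm tot}\approx0.29\ {\rm nb},\qquad
\sigma_{\rm low}\approx7\ {\rm pb},\qquad
d\sigma/d\Delta\approx8\ {\rm pb}.
\]
The last figure is for the dissociation of one given photon. In the vector
dominance formula of \cite{DER} the diffractive fraction carries a factor
$m_\rho^2/(Q_2^2+m_\rho^2)$, about $0.01$ at this virtuality. The inclusive fraction
(\ref{univ}) has no such power suppression, because the forward system is summed
over all $q\bar q$ states.

\section{Method of measurement}

The selection of \cite{DER} asks for activity in the forward direction and records
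the edge $\eta_{\max}$ of the system in the central detector. The forward system is
not reconstructed and the momentum transfer is not measured. This is the
inclusive quantity calculated above. At parton level the edge is the
gluon, so that $|d\Delta|=|d\eta_{\max}|$.

Consider a sample of double-tag events at large $Y$, for which the chosen range of
$\eta_{\max}$ lies well between the two photon fragmentation regions. After
integration over the lepton azimuths, the $e^+e^-$ rate is a sum of two-photon cross
sections over energies, virtualities and polarizations with non-negative weights.
The bound (\ref{univ}) survives this sum. For $N_c=3$,
\begin{equation}
\frac1{N_{\rm had}}\frac{dN_{\rm gap}}{d\eta_{\max}}=3.44\,\alpha_s^3\,(1+\delta),
\qquad-0.03<\delta<0.06,
\label{meas}
\end{equation}
where $N_{\rm had}$ counts all hadronic events with the same lepton kinematics.
The quark box contribution to $N_{\rm had}$ falls as a power of the energy and is
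assumed to be negligible or subtracted. For $\alpha_s=0.2$ the fraction is 2.8\% per
unit of rapidity.

The luminosity cancels in (\ref{meas}). The photon spectrum, the mixture of
polarizations and the quark masses enter only through $\delta$. No unfolding to fixed
two-photon energy is needed at this order. Regge factorization relates such fractions
only up to unknown ratios of slopes \cite{DER}, whereas here the momentum transfer
has been integrated exactly.

A second test does not involve the value of $\alpha_s$. Exchanging the photons in
(\ref{main}) amounts to $\gamma\to1-\gamma$, which leaves $R_5$ unchanged. The
plateau is therefore exactly the same whichever photon dissociates, even if
$Q_1^2\gg Q_2^2$. The $\eta_{\max}$ distribution and its mirror image, defined by the
most backward particle, should have equal heights. The reason is that $F$ depends
only on the cross ratio $w$, which is symmetric in the two dipoles.

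The limits on $\delta$ describe the dependence on the photon states. They are not an
estimate of higher orders. At collider energies $\ab\Delta$ is not very small, so
evolution inside the gap may give sizeable corrections, as may the running of the
coupling. A shift of the edge by hadronization leaves a flat distribution unchanged,
provided the shift does not depend on rapidity. Losses from calorimeter thresholds
and the non-diffractive background have not been calculated here. The latter falls
exponentially with the gap size in the simulations of \cite{DER}.

\section{Conclusions}

The cross sections for low-mass and high-mass diffraction in two-photon collisions
have been obtained in closed form at orders $\alpha_s^4$ and $\alpha_s^5$. They hold
for arbitrary virtualities, polarizations and quark masses, and they cover the tagged
events for which the Regge and vector dominance estimates gave no prediction.

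At lowest order the rapidity gap plateau is the fraction
$3\zeta(3)N_c\alpha_s^3/\pi$ of the total cross section, within $-3\%$ and $+6\%$ for
all photon wave functions, and it is the same in both hemispheres. At large $N_c$ this
relation extends to all leading logarithms of the diffractive mass. Both properties
can be tested with ratios of event counts in the $\eta_{\max}$ distribution.

\section*{Appendix}

\noindent{\bf Proof of Eq.~(\ref{inv}).}
Substitute $x_i=u_i/(u_i-1)$ with $u_0=wu$ and $u_1=u$. For $0<{\rm Re}\,\gamma<1$,
\[
\Lambda_G=\int\frac{d^2w}{|1-w|^4}\,G\,\Phi,\qquad
\Phi=|1-w|^{2\gamma}\int d^2u\,|u|^{2\gamma-2}|1-u|^{-2\gamma}|1-wu|^{-2\gamma}.
\]
This is a Dotsenko--Fateev integral \cite{DF}. It is a single-valued bilinear
combination of the solutions of the equation satisfied by
$(1-w)^\gamma{}_2F_1(\gamma,\gamma;1;w)$ and of their counterparts in $\bar w$. In the
variable $\xi=(1+w)/(1-w)$ that equation is Legendre's, with solutions
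$q=\QQ_{\gamma-1}$ and $p=\QQ_{-\gamma}$. Single-valuedness at $\xi=\infty$ and $\xi=1$,
together with $\Phi\simeq-\pi\ln|w|^2$ for $w\to0$, fixes
$\Phi=2\tan(\pi\gamma)[q(\xi)q(\bar\xi)-p(\xi)p(\bar\xi)]$. We take $\gamma\ne1/2$;
that point follows by continuity. Thus
\begin{equation}
\Lambda_G=\tfrac12\tan(\pi\gamma)\,(J_\gamma-J_{1-\gamma}),\qquad
J_h=\int d^2\xi\,\Psi(\xi,\bar\xi),
\label{J}
\end{equation}
where $\Psi(\xi,\xi')=\QQ_{h-1}(\xi)\QQ_{h-1}(\xi')G(\xi,\xi')$. Since
$G(\xi,\bar\xi)=O(|\xi|^{-2})$, $J_h$ is analytic for ${\rm Re}\,h>0$.

Let $I_-$, $I_0$ and $I_+$ be the intervals $(-\infty,-1)$, $(-1,1)$ and $(1,\infty)$.
Write $L=\ln(-w)+\ln(-\bar w)$. Then each $G$ is a finite sum of products of functions
of $\xi$ and of $\xi'$. These functions are holomorphic off $I_\pm$ and grow at most
logarithmically at $\pm1$ and $\infty$. Moreover:
\begin{itemize}
\item[(i)] $G(\xi,\xi')=G(\xi',\xi)$;
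\item[(ii)] $G(-\xi,-\xi')=G(\xi,\xi')$, which is the symmetry $w\to1/w$;
\item[(iii)] $G(x+i0,y-i0)=G(x-i0,y+i0)$ for $x,y\in I_+$, and by (ii) also for
$x,y\in I_-$.
\end{itemize}

We reduce $J_h$ to real integrals in the manner of \cite{KLT}. For ${\rm Re}\,h>1$,
Stokes' theorem in the upper and lower half planes gives
\[
J_h=\frac i2\iint_{x<y}V\,dx\,dy,\qquad
V=\Psi(x+i0,y-i0)-\Psi(x-i0,y+i0).
\]
The function $V$ is antisymmetric and vanishes on $I_+^2$ and $I_-^2$. By Cauchy's
theorem, its integral over the real line in either variable is zero. Hence the regions
$I_-\times I_0$ and $I_-\times I_+$ cancel, and $I_0\times I_+$ contributes
$X_h=\int_{I_+}dx\int_{I_-}dy\,V$. This is a sum of products of one-dimensional
integrals. Their expansions at infinity continue them in $h$, with poles only at
integers.

The remaining region lies in $I_0^2$. There
$\QQ_\nu(x\pm i0)=\mathsf Q_\nu(x)\mp\frac{i\pi}2P_\nu(x)$, so
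$V=i\pi[\mathsf Q_\nu(x)P_\nu(y)-P_\nu(x)\mathsf Q_\nu(y)]G$. This is the same for
$h=\gamma$ and $h=1-\gamma$, because $q-p=\pi\cot(\pi\gamma)P_{\gamma-1}$. It drops out of
(\ref{J}), and
\begin{equation}
\Lambda_G=\tfrac i4\tan(\pi\gamma)\,X,\qquad X=X_\gamma-X_{1-\gamma}.
\label{X}
\end{equation}

For $a=q$, $p$, $m\equiv q+p$ or $d\equiv q-p$, define the continued integrals
\[
a^{\uparrow,\downarrow}[g]=\int_1^\infty dx\,a(x)\,g(x\pm i0),\qquad
\tilde a^{\uparrow,\downarrow}[g]=\int_1^\infty dx\,a(x)\,g(-x\mp i0),
\]
and put $a_\pm=a^\uparrow\pm a^\downarrow$. Let $(a,b)$ denote the result of applying $a$
to the first argument of $G$ and $b$ to the second. Properties (i)--(iii) say that the
pairing is symmetric, that it is unchanged when tildes are switched on both entries,
and that $(a_+,b_-)=(a_-,b_+)$.

Let $\cs=\cos\pi\gamma$ and $\sn=\sin\pi\gamma$. We use
$\QQ_{h-1}(-x\mp i0)=e^{\pm i\pi h}\QQ_{h-1}(x)$ for $x>1$. The integral of $\QQ_{h-1}g$
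just above or just below the real axis vanishes, and $d$ has no cut on $I_0$.
Subtracting the two integrals, and repeating this for $g(-\xi)$, gives
\begin{equation}
d_-=\cs\,\tilde m_-+i\sn\,\tilde d_+,\qquad
\tilde d_-=\cs\,m_-+i\sn\,d_+ .
\label{rel}
\end{equation}
The same phases give
\[
X=e^{i\pi\gamma}\left[(q^\uparrow,\tilde q^\uparrow)-(p^\downarrow,\tilde p^\downarrow)\right]
+e^{-i\pi\gamma}\left[(p^\uparrow,\tilde p^\uparrow)-(q^\downarrow,\tilde q^\downarrow)\right].
\]
Expressing this through $m_\pm$ and $d_\pm$, and using (\ref{rel}) and (i)--(iii),
\[
\begin{aligned}
2X&=(m_+,\,\cs\tilde m_-+i\sn\tilde d_+)+(\cs d_++i\sn m_-,\,\tilde d_-)\\
&=(m_+,d_-)+(\cs d_++i\sn m_-,\,\cs m_-+i\sn d_+)\\
&=2\cs^2(m_-,d_+)+i\sn\cs\left[(m_-,m_-)+(d_+,d_+)\right]\\
&=\frac{\cs}{i\sn}\left[(\tilde d_-,\tilde d_-)-(m_-,m_-)\right]
=-\frac{4\cs}{i\sn}\,(q_-,p_-).
\end{aligned}
\]
By (\ref{X}), $\Lambda_G=-\frac12(q_-,p_-)$. On $I_+^2$, taking both arguments on the
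same side of the cut shifts $L$ by $\mp2\pi i$ and leaves the polylogarithms unchanged.
So $-\frac12(q_-,p_-)=\iint q(x)\,p(y)\,\DD G\,dx\,dy$, which is (\ref{inv}).

\medskip
\noindent{\bf Proof of Eq.~(\ref{E}).}
Legendre's equation and integration by parts give $E_h[1]=1$ and
$E_h[\Li_1]=1/[h(h-1)]$, where $\Li_1(w)=\ln[(x+1)/2]$. The Legendre recurrences imply
\[
(2\nu+1)\left[(x^2-1)\QQ_\nu\right]'=(\nu+1)(\nu+2)\QQ_{\nu+1}-\nu(\nu-1)\QQ_{\nu-1}.
\]
Since $\partial_t=\frac12(x^2-1)\partial_x$, it follows for $h>2$ that
\begin{equation}
E_{h+1}[g]-E_{h-1}[g]=-2\left(\frac1h+\frac1{h-1}\right)E_h[\partial_tg].
\label{rec}
\end{equation}
The expressions (\ref{E}), together with $E_h[\Li_2]=2\beta(h)$, satisfy (\ref{rec}).
This is checked by substitution, using $\partial_t\Li_n=\Li_{n-1}$ and
\[
S(h+1)=S(h)+\frac1h,\qquad \beta(h+1)=\frac1{h^2}-\beta(h),\qquad
\psi''(h+1)=\psi''(h)+\frac2{h^3}.
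\]
Taking the functions in order of increasing weight, the difference between the two
sides of each formula therefore has period 2 in $h$.

This difference also tends to zero for $h\to\infty$. Uniformly in $\theta>0$
\cite{DLMF},
\[
\QQ_{h-1}(\cosh\theta)=(\theta/\sinh\theta)^{1/2}K_0\big((h-\tfrac12)\theta\big)\,[1+O(1/h)],
\qquad w=\tanh^2(\theta/2).
\]
Hence $E_h[\Li_n]\to0$. Likewise, order by order in $\varepsilon$ and up to terms that
vanish as $h\to\infty$,
\[
E_h[w^\varepsilon]\simeq\Gamma(1+\varepsilon)^2h^{-2\varepsilon}
\simeq\exp\left(-2S\varepsilon+\zeta_2\varepsilon^2-\tfrac23\zeta_3\varepsilon^3+\dots\right),
\]
in agreement with (\ref{E}). A periodic function that tends to zero vanishes. So
(\ref{E}) holds for $h>2$, and elsewhere by analytic continuation.

\end{document}
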